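\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\title{Markov Persuasion Processes:\\ The Minimax Trade-off Between Regret and Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
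In a \emph{Markov persuasion process} (MPP), a sender recommends actions to a sequence of myopic receivers whose choices drive a Markovian system.
If the sender starts with no knowledge of the process and sees only the rewards of the actions played, low regret conflicts with low violation of persuasiveness.
\citet{scratch} found the optimal trade-off as a function of the number of episodes $T$, but their upper and lower bounds differ polynomially in the size of the process.
We close this gap.
For MPPs with $L$ steps per episode and $d$ state-outcome-action triplets, we show that, up to logarithmic factors, the smallest attainable regret is $L\sqrt{dT}$ and the smallest violation compatible with a nontrivial regret $R$ is $T\sqrt{L^3d/R}$.
The upper bound comes from a polynomial-time algorithm that has no exploration phase, and instead occasionally replaces a recommendation with an optimistic best response to it.
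The lower bound matches it simultaneously in the numbers of episodes, steps, states, outcomes, and actions.
We also determine the minimax rates under full feedback.
\end{abstract}

\section{Introduction}

\emph{Bayesian persuasion} \citep{kg} asks what a better-informed sender should reveal in order to influence a receiver's decision.
\emph{Markov persuasion processes} (MPPs) \citep{wu} place this question in a dynamic system.
At every step the sender privately sees an outcome and recommends an action to a new receiver, who cares only about the immediate reward.
The action also moves the system, so the sender has to plan ahead while keeping each recommendation worth following.

\citet{scratch} introduced the problem of learning in an MPP whose transitions, priors, and rewards are all unknown.
They measure an algorithm by its \emph{regret} against the best persuasive policy and by its \emph{violation}, the total amount that the receivers could have gained by disobeying.
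Their main result concerns partial feedback.
For each $\alpha\in[1/2,1]$ they obtain regret $\tO(T^\alpha)$ and violation $\tO(T^{1-\alpha/2})$ over $T$ episodes, and they show that the two exponents cannot both be lowered.

This leaves open how the difficulty of the problem grows with the process.
Let $X$, $\Omega$, and $A$ be the sets of states, outcomes, and actions, let $d:=|X||\Omega||A|$, and let $L$ be the length of an episode.
At a given level of regret, their violation bound is proportional to $|A|d^2\sqrt L$, whereas their lower bound uses one state, one outcome, and two actions.
We show that the correct factor is $\sqrt{L^3d}$.

\subsection{Original Contributions}

We determine the attainable pairs of regret and violation, up to logarithmic factors, in all the parameters $T$, $L$, $|X|$, $|\Omega|$, and $|A|$.
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
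\begin{tabular}{lcc}
\toprule
 & \citet{scratch} & This paper\\
 & (upper bounds) & (upper and lower bounds)\\
\midrule
Smallest regret, either feedback & $L^2\sqrt{|X|dT}$ & $L\sqrt{dT}$\\[2pt]
Violation, full feedback & $L^2\sqrt{|X|dT}$ & $\sqrt{L|X||\Omega|T}$\\[2pt]
Violation at regret $R$, partial feedback & $|A|d^2T\sqrt{L/R}+L^2d^{3/2}\sqrt T$ & $T\sqrt{L^3d/R}$\\
\bottomrule
\end{tabular}
\caption{Rates without logarithmic factors. All of them are capped at the trivial bound $LT$.}
\label{tab}
\end{table}

We begin with \emph{full} feedback, for which we give an algorithm called Persuasive Value Iteration (\texttt{PVI}) that attains the first two rates at the same time (Theorem~\ref{thm:full}).
Our main result is for \emph{partial} feedback (Theorem~\ref{thm:partial}).
There, with probability $\eta$ at each step, \texttt{PVI} replaces the planned recommendation with the action to which an optimistic receiver would deviate.
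This yields regret $\tO(\eta L^2T+L\sqrt{dT})$ and violation $\tO(\sqrt{LdT/\eta})$.
At equal regret, the leading term of the earlier violation bound shrinks by a factor $|A|d^{3/2}/L$; note that $L<|X|$.
The bounds hold for every $T$, with no lower-order terms and no regularity assumption on the receivers.
They also hold when episodes that beat the benchmark are not allowed to offset the others.

We then prove that all three rates are optimal (Theorem~\ref{thm:lower}).
The lower bounds assume $L\ge3$, $|X|\ge4L$, $|\Omega|\ge3$, and $|A|\ge4$, and those on the violation apply to algorithms whose regret is at most $LT/12$.
We do not try to optimize constants or logarithmic factors.

\subsection{Related Works}

\paragraph{Sequential Bayesian Persuasion}
The closest work is \citep{scratch}.\footnote{Bounds and theorem numbers quoted from it refer to the 2024 arXiv version. Our proofs do not use any of its results.}
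We take from it the model, the two metrics, and the optimistic relaxation of the persuasiveness constraints.
It also identifies uncertainty about the receiver's best response as the obstacle under partial feedback, and addresses it with an initial phase that targets one triplet per episode.
Planning by solving one persuasion problem per state appears in \citet{wu}, who assume known receivers' rewards; see \citet{gan22} for known environments.
The exponents $(\alpha,1-\alpha/2)$ arise earlier in \citet{dark}, for a farsighted receiver on a tree.
\citet{gan23} obtain $\tO(T^{2/3})$ regret for both players in a general principal-agent model, and \citet{turna} study sequences of similar MPPs.
For repeated one-shot persuasion with other kinds of feedback, see \citet{zu} and \citet{clue}.
We know of no earlier bounds on the trade-off in MPPs that are tight in the size of the process.

\paragraph{Minimax Reinforcement Learning}
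Our regret analysis borrows two ideas.
Bonuses proportional to the inverse visit count, and the approximate optimism they provide, are due to \citet{eqo}.
Our proof of that property uses the exponential-utility recursion of \citet{howard}.
Refreshing estimates only when a counter doubles, and taking a union bound over the resulting \emph{profiles} of counters, is due to \citet{zhang}; \citet{liu} apply this technique to constrained Markov decision processes (MDPs).
Sampling a candidate together with its most dangerous challenger is familiar from best-arm identification \citep{lucb}, and our exploration rule is an analogue for signaling schemes.
The lower bound on the regret alone adapts the construction of \citet{domingues}, and our change of measure follows \citet{auer}.
The constructions for the violation are new.

\section{Preliminaries}

\subsection{Bayesian Persuasion}

Let $\Omega$ and $A$ be finite sets of outcomes and actions.
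We write $\Delta(S)$ for the probability distributions on a set $S$, and $[n]:=\{1,\dots,n\}$.
A (direct) \emph{signaling scheme} $\psi:\Omega\to\Delta(A)$ recommends action $a$ with probability $\psi(a|\omega)$ when the outcome is $\omega$.
For a map $\beta:A\to A$, the scheme $\beta\psi$ draws $a$ from $\psi$ and then recommends $\beta(a)$.
Given a prior $\nu\in\Delta(\Omega)$ and a function $u:\Omega\times A\to\mathbb{R}$, let
\begin{align*}
\F(\nu,\psi,u)&:=\sum_{\omega,a}\nu(\omega)\psi(a|\omega)u(\omega,a),\\
\B(\nu,\psi,u)&:=\max_{\beta:A\to A}\F(\nu,\beta\psi,u)=\sum_{a}\max_{b\in A}\sum_\omega\nu(\omega)\psi(a|\omega)u(\omega,b).
\end{align*}
If $u$ is the receiver's reward, these are the values of \emph{following} the recommendation and of \emph{best responding} to it.
The scheme is \emph{persuasive} when they coincide.
Both quantities are nondecreasing in $u$.
If $u$ takes values in $[0,1]$, replacing $\nu$ with $\nu'$ changes each of them by at most $\|\nu-\nu'\|_1/2$.

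\subsection{Markov Persuasion Processes}

We use the loop-free episodic model of \citet{scratch}.
The finite state set $X$ is partitioned into layers $X_0=\{x_0\},X_1,\dots,X_L=\{x_L\}$.
Let $\mathcal Z:=(X\setminus\{x_L\})\times\Omega\times A$ be the set of \emph{triplets}, so that $|\mathcal Z|\le d$.
Sums over states always exclude $x_L$.
An MPP is specified by:
\begin{itemize}[noitemsep]
\item a prior $\mu_x\in\Delta(\Omega)$ for each state $x\neq x_L$;
\item a distribution $P(\cdot|z)$ over the next layer for each triplet $z$;
\item for each triplet $z$, two distributions on $[0,1]$, for the rewards of the sender and of the receiver, with means $r_S(z)$ and $r_R(z)$.
\end{itemize}
A \emph{signaling policy} $\phi$ consists of one scheme $\phi_x$ per state.
In general, a subscript $x$ denotes restriction to state $x$, as in $r_{R,x}(\omega,a)=r_R(x,\omega,a)$.
A policy is persuasive if every $\phi_x$ is persuasive for $\mu_x$ and $r_{R,x}$.

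In episode $t\in[T]$ the sender commits to a policy $\phi_t$, and the process starts from $x_0$.
In state $x$, an outcome $\omega\sim\mu_x$ and a recommendation $a\sim\phi_{t,x}(\cdot|\omega)$ are drawn.
The receiver plays $a$, and the process moves to $x'\sim P(\cdot|x,\omega,a)$.
All draws, including those of the rewards, use independent randomness.

The sender initially knows only $T$, $\Omega$, $A$, and the layers.
After each episode the sender observes the trajectory and some of the realized rewards of both agents.
Under \emph{partial} feedback these are the rewards of the visited triplets.
Under \emph{full} feedback they are the rewards of all actions at the visited pairs $(x,\omega)$.

\section{The Learning Problem}

We define the performance measures in Section~\ref{sec:objectives} and the estimators in Section~\ref{sec:confidence}.
All proofs are in the appendix.

\subsection{Learning Objectives}\label{sec:objectives}

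Let $q^\phi(x)$ and $q^\phi(z)$ be the probabilities that an episode played with $\phi$ visits state $x$ and triplet $z$, and let $q_t:=q^{\phi_t}$.
The sender's expected reward is $r_S^\top q^\phi=\sum_z r_S(z)q^\phi(z)$.

\paragraph{Baseline}
Let $\OPT$ be the maximum of $r_S^\top q^\phi$ over persuasive policies, and let $\phi^*$ attain it.
This equals the value of the offline linear program of \citet{scratch}, since a policy can be made persuasive at the states it never reaches without changing $q^\phi$.

\paragraph{Metrics}
The \emph{regret} and the \emph{violation} are
\[
R_T:=\sum_{t=1}^T\big(\OPT-r_S^\top q_t\big),\qquad
V_T:=\sum_{t=1}^T\sum_x q_t(x)\,v_t(x),
\]
where $v_t(x):=\B(\mu_x,\phi_{t,x},r_{R,x})-\F(\mu_x,\phi_{t,x},r_{R,x})\ge0$.
Our upper bounds apply to the larger quantity $R_T^+:=\sum_t[\OPT-r_S^\top q_t]^+$, where $[y]^+:=\max\{y,0\}$.
Our lower bounds apply to $R_T$.

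Fix $T$, $L$, $|X|$, $|\Omega|$, $|A|$, and a type of feedback.
We call a pair $(R,V)$ \emph{attainable} if some algorithm satisfies $\Prob(R_T\le R\text{ and }V_T\le V)\ge9/10$ on every MPP of that size.

\subsection{Confidence Bounds}\label{sec:confidence}

Given a confidence parameter $\delta\in(0,1)$, set
\[
\ell:=\log_2\frac{8dT}{\delta}\ge4,\qquad \lambda:=\frac1L\min\Big\{1,\sqrt{d\ell^3/T}\Big\}.
\]
We keep three kinds of counters.
Before episode $t$, let $n_t(x)$ count the visits to $x$, let $n_t(z)$ count the visits to $z$, and let $m_t(z)$ count the observed receivers' rewards for $z$, \emph{each rounded down to a power of two} (zero stays zero).
Under partial feedback $m_t(z)=n_t(z)$.
Under full feedback $m_t(x,\omega,a)$ does not depend on $a$.

Let $\bar\mu_{t,x}$ be the empirical distribution of the first $n_t(x)$ outcomes seen at $x$.
Let $\bar P_t(\cdot|z)$ and $\bar r_{S,t}(z)$ be the empirical transition and mean sender's reward over the first $n_t(z)$ visits to $z$.
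Let $\bar r_{R,t}(z)$ be the mean of the first $m_t(z)$ receivers' rewards observed for $z$.
With no samples, distributions are uniform and means are zero, and a positive number divided by zero is $+\infty$.
Define
\begin{gather*}
\zeta_t(x):=2\min\Big\{1,\sqrt{|\Omega|\ell/n_t(x)}\Big\},\qquad
\xi_t(z):=\sqrt{\ell/m_t(z)},\qquad w_t:=\min\{1,2\xi_t\},\\
u_t^+:=\min\{1,\bar r_{R,t}+\xi_t\},\qquad u_t^-:=\max\{0,\bar r_{R,t}-\xi_t\},
\end{gather*}
so that $0\le u_t^+-u_t^-\le w_t$.

\begin{lemma}\label{lem:clean}
With probability at least $1-\delta/4$, for all $t$, $x$, and $z$,
\[
u_t^-(z)\le r_R(z)\le u_t^+(z),\qquad
\KL(\bar\mu_{t,x}\|\mu_x)\le\frac{2|\Omega|\ell}{n_t(x)},\qquad
\|\bar\mu_{t,x}-\mu_x\|_1\le\zeta_t(x).
\]
\end{lemma}
We call this the \emph{clean event} and denote it by $\mathcal E$.

\section{The Full Feedback Case}

Full feedback lets us present the planning step on its own.
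The same step is used in Section~\ref{sec:partial}, so we state the lemmas of this section for both types of feedback.

\subsection{The \texttt{PVI} Algorithm with Full Feedback}

At each state, \texttt{PVI} chooses among the schemes in
\[
\Phi_t(x):=\Big\{\psi:\ \B(\bar\mu_{t,x},\psi,u^-_{t,x})\le\F(\bar\mu_{t,x},\psi,u^+_{t,x})+\zeta_t(x)\Big\},
\]
which are those that could still be persuasive given the data.
Starting from $W_t(x_L):=0$, it computes the following from the last layer to the first:
\begin{subequations}\label{eq:plan}
\begin{align}
Q_t(z)&:=\min\Big\{L,\ \bar r_{S,t}(z)+\sum_{x'}\bar P_t(x'|z)W_t(x')+\frac{\ell}{\lambda n_t(z)}\Big\},\\
\psi_{t,x}&\in\argmax_{\psi\in\Phi_t(x)}\F(\bar\mu_{t,x},\psi,Q_{t,x}),\label{eq:local}\\
W_t(x)&:=\min\Big\{L,\ \F(\bar\mu_{t,x},\psi_{t,x},Q_{t,x})+\frac{\ell}{\lambda n_t(x)}\Big\}.
\end{align}
\end{subequations}
Problem~\eqref{eq:local} is a linear program with $(|\Omega|+1)|A|$ variables (Appendix~\ref{app:lp}).
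Ties are broken by a fixed rule.

\begin{algorithm}[ht]
\caption{Persuasive Value Iteration \emph{(full)}}\label{alg:full}
\begin{algorithmic}[1]
\Require $X$, $\Omega$, $A$, $T$, $\delta\in(0,1)$
\For{$t=1,\dots,T$}
\State Compute the estimators of Section~\ref{sec:confidence}, and then $\psi_t$ by \eqref{eq:plan}
\State Commit to $\phi_t:=\psi_t$ and observe full feedback
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis with Full Feedback}

First, the recursion is well defined and never discards the baseline.

\begin{lemma}\label{lem:feasible}
The set $\Phi_t(x)$ is always nonempty. On $\mathcal E$, it contains $\phi^*_x$ for all $t$ and $x$.
\end{lemma}

The bonuses in \eqref{eq:plan} are too small to guarantee $W_t(x_0)\ge\OPT$, but the shortfall is small.

\begin{lemma}\label{lem:optimism}
On $\mathcal E$, outside an event of probability at most $\delta/4$, we have $W_t(x_0)\ge\OPT-\lambda L^2/8$ for all $t$.
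\end{lemma}

Next, the sender collects nearly all of the planned value, even if the plan is slightly perturbed.

\begin{lemma}\label{lem:collect}
Let $\eta\in[0,1]$.
Suppose that each $\phi_t$ is determined by past observations and that $\phi_t\ge(1-\eta)\psi_t$ entrywise.
On $\mathcal E$, outside an event of probability at most $\delta/4$,
\[
\sum_{t=1}^T\big[W_t(x_0)-r_S^\top q_t\big]^+\le4\eta L^2T+2\lambda L^2T+\frac{20d\ell^3}{\lambda}+8L\ell.
\]
\end{lemma}

The difficulty in Lemma~\ref{lem:collect} is that $W_t$ and $\bar P_t$ are dependent.
In MDPs this is usually handled by comparing $W_t$ with the optimal value function \citep{azar}.
Here the two may stay far apart, because a scheme that is almost persuasive can be worth much more than every persuasive one.
We use instead the fact that the constraints act state by state.
Once the counters are fixed, the values in a layer do not depend on the samples of earlier layers, and the profile argument of \citet{zhang} applies.

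\begin{theorem}\label{thm:full}
For every $\delta\in(0,1)$, with probability at least $1-\delta$, Algorithm~\ref{alg:full} satisfies
\[
R_T^+\le23L\sqrt{dT\ell^3}\qquad\text{and}\qquad V_T\le16\,\ell\sqrt{L|X||\Omega|T}.
\]
\end{theorem}

\section{The Partial Feedback Case}\label{sec:partial}

Under partial feedback, recommending $a$ says nothing about the actions that the receiver might prefer to $a$.
The sender has to try such actions, and each trial may cost the remainder of the episode.
We show that it suffices to try \emph{one} alternative per recommendation, and only where the plan actually issues that recommendation.

\subsection{The \texttt{PVI} Algorithm with Partial Feedback}

Given the plan $\psi_t$, define the \emph{optimistic best response} to recommendation $a$ at state $x$ as
\begin{equation}\label{eq:beta}
\beta_{t,x}(a)\in\argmax_{b\in A}\sum_\omega\bar\mu_{t,x}(\omega)\,\psi_{t,x}(a|\omega)\,u_t^+(x,\omega,b).
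\end{equation}
Algorithm~\ref{alg:partial} draws $a$ from the plan and, with probability $\eta$, recommends $\beta_{t,x}(a)$ in its place.

\begin{algorithm}[ht]
\caption{Persuasive Value Iteration \emph{(partial)}}\label{alg:partial}
\begin{algorithmic}[1]
\Require $X$, $\Omega$, $A$, $T$, $\delta\in(0,1)$, $\eta\in(0,1]$
\For{$t=1,\dots,T$}
\State Compute the estimators of Section~\ref{sec:confidence}, then $\psi_t$ by \eqref{eq:plan} and $\beta_t$ by \eqref{eq:beta}
\State $\phi_{t,x}\gets(1-\eta)\,\psi_{t,x}+\eta\,\beta_{t,x}\psi_{t,x}$ for every state $x$\label{line:mix}
\State Commit to $\phi_t$ and observe partial feedback
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis with Partial Feedback}

Lemmas~\ref{lem:optimism} and~\ref{lem:collect} already control the regret.
For the violation, the key step is the following inequality.

\begin{lemma}\label{lem:local}
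Let $\phi_t$ be as in Line~\ref{line:mix} of Algorithm~\ref{alg:partial}, with any $\eta\in[0,1]$ and either type of feedback.
On $\mathcal E$, for all $t$ and $x$,
\[
v_t(x)\le3\zeta_t(x)+\F(\mu_x,\phi_{t,x},w_{t,x})+\F(\mu_x,\beta_{t,x}\psi_{t,x},w_{t,x}).
\]
\end{lemma}

The unknown true best response does not appear on the right-hand side.
Every confidence width in it belongs to a triplet that $\phi_t$ samples, at a rate at least $\eta$ times its weight.
Moreover, there is no additive term $\eta$, because the substituted action is itself almost a best response.
This is why the following bounds remain optimal when the sender explores heavily.

\begin{theorem}\label{thm:partial}
For every $\delta\in(0,1)$ and $\eta\in(0,1]$, with probability at least $1-\delta$, Algorithm~\ref{alg:partial} satisfies
\[
R_T^+\le4\eta L^2T+23L\sqrt{dT\ell^3}\qquad\text{and}\qquad V_T\le16\,\ell\sqrt{LdT/\eta}.
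\]
\end{theorem}

For comparison, with $N\le T/d$ exploration episodes per triplet, Theorems~3 and~4 of \citet{scratch} give
\[
R_T\le\tO\Big(NLd+L^2\sqrt{|X|dT}\Big),\qquad
V_T\le\tO\Big(|A|d^{3/2}\frac{T}{\sqrt N}+L^2d^{3/2}\sqrt T\Big).
\]
Theorem~\ref{thm:partial} with $\eta=Nd/(LT)$ gives $R_T^+\le\tO(NLd+L\sqrt{dT})$ and $V_T\le\tO(LT/\sqrt N)$.

\subsection{Lower Bound}

We now show that Theorems~\ref{thm:full} and~\ref{thm:partial} are optimal up to logarithmic factors.
Ordinary bandit instances do not suffice for the violation, for two reasons.
First, receivers do not see the outcome, so mistakes made at different outcomes may cancel within one recommendation.
Second, if a hidden action is attractive enough to lower $\OPT$, the sender may be able to explore at no regret.

Our instances avoid both problems.
Each of order $|X||\Omega|$ state-outcome pairs hides an index among order $|A|$ candidates.
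A sender who knows the indices can be persuasive and collect the largest possible reward, while wrong guesses cause violations that add up.
Under partial feedback, an index can be learned only through actions that forfeit the episode, at a cost of order $L$.
Regret $R$ therefore buys about $R/(Ld)$ samples per triplet.
This leaves an error of order $\sqrt{Ld/R}$ at a constant fraction of the $LT$ steps.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that the following holds whenever $L\ge3$, $|X|\ge4L$, $|\Omega|\ge3$, $|A|\ge4$, and $(R,V)$ is attainable.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Under either type of feedback, $R\ge c\min\{LT,\,L\sqrt{dT}\}$.
\item Under full feedback, if $R\le LT/12$, then $V\ge c\min\{LT,\,\sqrt{L|X||\Omega|T}\}$.
\item Under partial feedback, if $R\le LT/12$, then $V\ge c\min\{LT,\,T\sqrt{L^3d/R}\}$.
\end{enumerate}
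\end{theorem}

Combining the upper and lower bounds gives the trade-off.

\begin{corollary}\label{cor}
Assume partial feedback and the size conditions of Theorem~\ref{thm:lower}, and let $\ell=\log_2(80dT)$.
If $46L\sqrt{dT\ell^3}\le R\le LT/12$, then
\[
c\,T\sqrt{\frac{L^3d}{R}}\ \le\ \inf\{V:(R,V)\text{ is attainable}\}\ \le\ 46\,\ell\,T\sqrt{\frac{L^3d}{R}}.
\]
\end{corollary}

By Theorem~\ref{thm:lower}(i), the lower end of this range of $R$ is optimal up to logarithmic factors.
The upper end is a constant fraction of the largest possible regret.

\appendix
\section*{Appendix}

\begin{itemize}[noitemsep]
\item Appendix~\ref{app:confidence} collects probabilistic tools and proves Lemma~\ref{lem:clean}.
\item Appendix~\ref{app:lp} gives the linear program and proves Lemma~\ref{lem:feasible}.
\item Appendix~\ref{app:upper} proves the upper bounds for both types of feedback.
\item Appendix~\ref{app:lower} proves the lower bounds and Corollary~\ref{cor}.
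\end{itemize}

\section{Confidence Bounds}\label{app:confidence}

We use the following standard facts \citep[see, e.g.,][]{cover,ls}.
\begin{itemize}[noitemsep]
\item \emph{Hoeffding.} If $Y\in[0,b]$ and $s\in\mathbb R$, then $\ln\E e^{sY}\le s\E Y+s^2b^2/8$. The mean of $n$ i.i.d.\ variables in $[0,1]$ is more than $\varepsilon$ away from its expectation with probability at most $2e^{-2n\varepsilon^2}$.
\item \emph{Method of types.} The empirical distribution $\bar\nu$ of $n$ i.i.d.\ draws from $\nu\in\Delta(\Omega)$ satisfies $\Prob(n\KL(\bar\nu\|\nu)>s)\le(n+1)^{|\Omega|}e^{-s}$.
\item \emph{Pinsker.} $\|\nu'-\nu\|_1\le\sqrt{2\KL(\nu'\|\nu)}$.
\item \emph{Donsker--Varadhan.} For every bounded $f$, $\E_{\nu'}f\le\KL(\nu'\|\nu)+\ln\E_\nu e^f$.
\end{itemize}

Let $J:=\lfloor\log_2T\rfloor+1$.
The rounded counters take values in $\{0,1,2,4,\dots,2^{J-1}\}$.
Note that $J\le T$, $J+1\le\ell$, and $e^{-\ell}\le\delta/(8dT)$.

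We generate the randomness of the environment in advance, on independent \emph{tapes} of $T$ i.i.d.\ entries each.
Every state has an outcome tape.
Every triplet has a sender tape, whose entries are pairs $(r,x')$ of a sender's reward and a next state, and a receiver tape of receivers' rewards.
Each visit reads the next entry of the corresponding outcome or sender tape, and each observed receiver's reward is the next entry of its receiver tape.
This gives the same law as the original interaction, and every estimator is computed from a prefix of a tape.
(The additional sender's rewards revealed by full feedback are never used.)

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
All three claims are trivial when the relevant counter is zero.
Fix a prefix length $n\in\{1,2,4,\dots,2^{J-1}\}$.
For a given receiver tape, the error of the mean exceeds $\sqrt{\ell/n}$ with probability at most $2e^{-2\ell}\le e^{-\ell}$.
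For a given outcome tape, $n\KL>2|\Omega|\ell$ has probability at most $(n+1)^{|\Omega|}e^{-2|\Omega|\ell}\le e^{-\ell}$, since $\ln(n+1)\le\ell$.
A union bound over at most $2dT$ pairs of a tape and a length proves the first two claims.
The third follows from the second by Pinsker's inequality.
\end{proof}

We need two more tools.
Suppose that an unrounded counter increases in every episode of a set $\mathcal T\subseteq[T]$, and let $n_t$ be its rounded value.
Among the episodes $t\in\mathcal T$, the value $n_t=0$ occurs at most once and the value $n_t=2^j$ at most $2^j$ times.
Hence
\begin{equation}\label{eq:count}
\sum_{t\in\mathcal T}\frac1{\max\{1,n_t\}}\le J+1\le\ell.
\end{equation}
Next, let $\E_t$ denote expectation given the observations before episode $t$.
If $Y_t\in[0,b]$ is determined by the first $t$ episodes, then with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eq:mult}
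\sum_{t=1}^T\E_tY_t\le2\sum_{t=1}^TY_t+2b\ell.
\end{equation}
Indeed, $e^{-y}\le1-y/2$ on $[0,1]$ gives $\E_te^{-Y_t/b}\le e^{-\E_tY_t/(2b)}$.
So $\exp\big(\sum_t(\E_tY_t/2-Y_t)/b\big)$ has expectation at most one, and Markov's inequality applies.

\section{Optimistic Optimization Problem}\label{app:lp}

Dropping the indices $t$ and $x$, Problem~\eqref{eq:local} is the linear program
\begin{align*}
\max_{\psi\ge0,\ y\in\mathbb R^A}\quad&\sum_{\omega,a}\bar\mu(\omega)\psi(a|\omega)Q(\omega,a)\\
\text{s.t.}\quad&\sum_a\psi(a|\omega)=1&&\forall\omega\in\Omega,\\
&y_a\ge\sum_\omega\bar\mu(\omega)\psi(a|\omega)u^-(\omega,b)&&\forall a,b\in A,\\
&\sum_ay_a\le\zeta+\sum_{\omega,a}\bar\mu(\omega)\psi(a|\omega)u^+(\omega,a).
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Let $\psi$ recommend a maximizer of $u^+(\omega,\cdot)$ at every $\omega$.
Since $u^-\le u^+$, we have $\B(\bar\mu,\psi,u^-)\le\sum_\omega\bar\mu(\omega)\max_bu^+(\omega,b)=\F(\bar\mu,\psi,u^+)$, so $\psi$ is feasible.
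On $\mathcal E$, persuasiveness of $\phi^*$ gives
\[
\B(\bar\mu,\phi^*,u^-)\le\B(\mu,\phi^*,r_R)+\zeta/2=\F(\mu,\phi^*,r_R)+\zeta/2\le\F(\bar\mu,\phi^*,u^+)+\zeta.\qedhere
\]
\end{proof}

\section{Full and Partial Feedback}\label{app:upper}

We treat the two algorithms together, with $\eta=0$ for Algorithm~\ref{alg:full}.
For a triplet $z$, we write $\E_z$ for expectation over a fresh sender's reward $r$ and next state $x'$ drawn at $z$, with everything else held fixed.
We write $\Ret\in[0,L]$ for the sender's total realized reward in an episode.
All values of $Q_t$ and $W_t$ lie in $[0,L]$.

\subsection{Planned Values}

\begin{proof}[Proof of Lemma~\ref{lem:optimism}]
Define a deterministic, risk-averse value of $\phi^*$ by $U(x_L):=0$ and
\begin{gather*}
U(z):=-\frac1\lambda\ln\E_ze^{-\lambda(r+U(x'))},\qquad
U(x,\omega):=\sum_a\phi_x^*(a|\omega)U(x,\omega,a),\\
U(x):=-\frac1\lambda\ln\sum_\omega\mu_x(\omega)e^{-\lambda U(x,\omega)}.
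\end{gather*}
In layer $k$ these values lie in $[0,L-k]$.
By convexity, $e^{-\lambda U(x,\omega)}\le\sum_a\phi^*_x(a|\omega)e^{-\lambda U(x,\omega,a)}$.
Unrolling the recursion and applying Hoeffding's lemma,
\[
e^{-\lambda U(x_0)}\le\E^{\phi^*}e^{-\lambda\Ret}\le e^{-\lambda\OPT+\lambda^2L^2/8}.
\]
Thus $U(x_0)\ge\OPT-\lambda L^2/8$, and it suffices to show that $W_t\ge U$.

Let $(r_j,x_j')$ be the entries of the sender tape of $z$, and $\omega_j$ those of the outcome tape of $x$.
For fixed $n$, the variables
\[
\exp\Big(\lambda\sum_{j\le n}\big(U(z)-r_j-U(x'_j)\big)\Big)\qquad\text{and}\qquad
\exp\Big(\lambda\sum_{j\le n}\big(U(x)-U(x,\omega_j)\big)\Big)
\]
have expectation one, so each exceeds $e^\ell$ with probability at most $e^{-\ell}$.
Take a union bound over at most $2dT$ pairs of a tape and a length.
With probability at least $1-\delta/4$, for all $t$, $z$, and $x$,
\begin{align*}
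U(z)&\le\bar r_{S,t}(z)+\sum_{x'}\bar P_t(x'|z)U(x')+\frac{\ell}{\lambda n_t(z)},\\
U(x)&\le\sum_{\omega,a}\bar\mu_{t,x}(\omega)\phi^*_x(a|\omega)U(x,\omega,a)+\frac{\ell}{\lambda n_t(x)}.
\end{align*}
We conclude by backward induction.
If $W_t\ge U$ on layer $k+1$, the first inequality and $U\le L$ give $Q_t\ge U$ on the triplets of layer $k$.
On $\mathcal E$ we have $\phi^*_x\in\Phi_t(x)$, so the second inequality then gives $W_t\ge U$ on layer $k$.
\end{proof}

For Lemma~\ref{lem:collect}, define the \emph{surplus} of a triplet and of a state as
\begin{align*}
s_t(z)&:=\Big[Q_t(z)-\frac1\lambda\ln\E_ze^{\lambda(r+W_t(x'))}\Big]^+,\\
s_t(x)&:=\Big[W_t(x)-\frac1\lambda\ln\sum_{\omega,a}\mu_x(\omega)\phi_{t,x}(a|\omega)e^{\lambda Q_t(x,\omega,a)}\Big]^+.
\end{align*}
Both lie in $[0,L]$ and are determined before episode $t$.
Let $S_t$ be the sum of the surpluses of the $L$ states and $L$ triplets visited in episode $t$.
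We first bound the planning error by $S_t$, and then bound $\sum_tS_t$.

\begin{lemma}\label{lem:stop}
For every $t$, we have $W_t(x_0)-r_S^\top q_t\le2\lambda L^2+2\,\E_t\min\{S_t,2L\}$.
\end{lemma}

\begin{proof}
Condition on the observations before episode $t$.
List the visited states and triplets alternately as $y_0=x_0,y_1,\dots,y_{2L}=x_L$.
Let $H$ equal $W_t$ on states and $Q_t$ on triplets.
Let $\rho_j$ be the sender's reward generated at $y_j$, which is zero at states.
Put
\[
C_j:=\sum_{i<j}s_t(y_i),\qquad M_j:=\sum_{i<j}\rho_i+C_j+H(y_j).
\]
The definition of the surplus gives $\E[e^{\lambda M_{j+1}}\mid y_0,\rho_0,\dots,\rho_{j-1},y_j]\ge e^{\lambda M_j}$.

Let $\tau$ be the first $j$ with $C_j\ge L$, or $2L$ if there is none.
Each surplus is at most $L$, so $C_\tau\le\min\{S_t,2L\}$.
Also $H(y_\tau)\le C_\tau$, because either $C_\tau\ge L$ or $y_\tau=x_L$.
Therefore $0\le M_\tau\le4L$ and $M_\tau\le\Ret+2\min\{S_t,2L\}$.
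By optional stopping and Hoeffding's lemma,
\[
W_t(x_0)=M_0\le\frac1\lambda\ln\E_te^{\lambda M_\tau}\le\E_tM_\tau+2\lambda L^2.
\]
The claim follows since $\E_t\Ret=r_S^\top q_t$.
\end{proof}

\begin{lemma}\label{lem:surplus}
Under the assumptions of Lemma~\ref{lem:collect}, on $\mathcal E$ and outside an event of probability at most $e^{-\ell}$, we have $\sum_tS_t\le\eta L^2T+5d\ell^3/\lambda$.
\end{lemma}

\begin{proof}
\emph{States.}
Let $n_t(x)\ge1$ and $f(\omega):=\sum_a\phi_{t,x}(a|\omega)Q_t(x,\omega,a)$.
Using $\phi_t\ge(1-\eta)\psi_t$ and then the Donsker--Varadhan inequality on $\mathcal E$,
\[
\F(\bar\mu_{t,x},\psi_{t,x},Q_{t,x})\le\eta L+\sum_\omega\bar\mu_{t,x}(\omega)f(\omega)
\le\eta L+\frac{2|\Omega|\ell}{\lambda n_t(x)}+\frac1\lambda\ln\sum_\omega\mu_x(\omega)e^{\lambda f(\omega)}.
\]
By convexity, $e^{\lambda f(\omega)}\le\sum_a\phi_{t,x}(a|\omega)e^{\lambda Q_t(x,\omega,a)}$.
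Adding the bonus in $W_t(x)$ gives
\begin{equation}\label{eq:sx}
s_t(x)\le\eta L+\frac{3|\Omega|\ell}{\lambda\max\{1,n_t(x)\}}.
\end{equation}
This also holds when $n_t(x)=0$, because $s_t(x)\le L\le1/\lambda$.

\emph{Triplets.}
This part adapts the profile argument of \citet{zhang}.
A \emph{profile} $\bn$ assigns a value in $\{0,1,2,4,\dots,2^{J-1}\}$ to each of the $D\le3d$ counters $n(x)$, $n(z)$, and $m(z)$.
For any profile, let $W^{\bn}$ be the result of \eqref{eq:plan} when the estimators use the tape prefixes of these lengths.
It is well defined, since the proof that $\Phi_t(x)$ is nonempty uses only $u^-\le u^+$.
For fixed $\bn$, the values of $W^{\bn}$ on layer $k$ depend only on the tapes of layers $k,\dots,L-1$.
With $(r_j,x'_j)$ the entries of the sender tape of $z$, define
\[
\Gamma^{\bn}(z):=\sum_{j\le n(z)}\Big(\lambda\big(r_j+W^{\bn}(x'_j)\big)-\ln\E_ze^{\lambda(r+W^{\bn}(x'))}\Big).
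\]

Order the triplets $z_1,z_2,\dots$ from the last layer to the first.
Let $\mathcal H_i$ be generated by all outcome tapes, all receiver tapes, and the sender tapes of $z_1,\dots,z_i$.
Then $\Gamma^{\bn}(z_i)$ is $\mathcal H_i$-measurable.
The values of $W^{\bn}$ on the layer after $z_i$ are $\mathcal H_{i-1}$-measurable, while the sender tape of $z_i$ is independent of $\mathcal H_{i-1}$.
Hence $\E[e^{\Gamma^{\bn}(z_i)}\mid\mathcal H_{i-1}]=1$ for every fixed $\bn$.

Order the profiles coordinatewise.
A maximal chain raises one coordinate by one level at each of its $DJ$ steps.
It thus has $DJ+1$ elements, and there are at most $D^{DJ}$ maximal chains.
Fix one of them, $\mathcal C$.
Bounding a maximum by a sum gives $\E[\exp(\max_{\bn\in\mathcal C}\Gamma^{\bn}(z_i))\mid\mathcal H_{i-1}]\le DJ+1$, and so
\[
\E\exp\Big(\sum_z\max_{\bn\in\mathcal C}\Gamma^{\bn}(z)\Big)\le(DJ+1)^d.
\]
By Markov's inequality and a union bound, with probability at least $1-e^{-\ell}$ every maximal chain satisfies
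\[
\sum_z\max_{\bn\in\mathcal C}\Gamma^{\bn}(z)\le\ell+d\ln(DJ+1)+DJ\ln D\le\ell+d\ell+3d\ell^2\le4d\ell^2.
\]

The realized profiles $\bn_1\le\dots\le\bn_T$ lie on some maximal chain, and $W_t=W^{\bn_t}$.
Let $\Gamma(z):=\max_t\Gamma^{\bn_t}(z)$, which is nonnegative since $\bn_1=0$.
On the event above, $\sum_z\Gamma(z)\le4d\ell^2$.
By the definition of $Q_t$, and by $L\le1/\lambda$ when $n_t(z)=0$,
\begin{equation}\label{eq:sz}
s_t(z)\le\frac{\ell+\Gamma(z)}{\lambda\max\{1,n_t(z)\}}.
\end{equation}

\emph{Summation.}
Sum \eqref{eq:sx} and \eqref{eq:sz} over all visits and apply \eqref{eq:count}.
Since $\ell\ge4$,
\[
\sum_tS_t\le\eta L^2T+\frac\ell\lambda\big(3|X||\Omega|\ell+d\ell+4d\ell^2\big)\le\eta L^2T+\frac{5d\ell^3}{\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collect}]
The right-hand side in Lemma~\ref{lem:stop} is nonnegative, so it also bounds the positive part of the left-hand side.
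Applying \eqref{eq:mult} with $b=2L$ gives
\[
\sum_t\big[W_t(x_0)-r_S^\top q_t\big]^+\le2\lambda L^2T+4\sum_tS_t+8L\ell.
\]
Now use Lemma~\ref{lem:surplus}.
The two exceptional events have total probability at most $2e^{-\ell}\le\delta/4$.
\end{proof}

\subsection{Regret}

\begin{proof}[Proof of the regret bounds in Theorems~\ref{thm:full} and~\ref{thm:partial}]
If $T\le d\ell^3$, then $R_T^+\le LT\le L\sqrt{dT\ell^3}$.
Otherwise $\lambda=\sqrt{d\ell^3/T}/L$, and $\sqrt{dT\ell^3}\ge d\ell^3\ge32\ell$.
On the events of Lemmas~\ref{lem:clean}, \ref{lem:optimism}, and~\ref{lem:collect},
\[
R_T^+\le4\eta L^2T+\frac{17}8\lambda L^2T+\frac{20d\ell^3}\lambda+8L\ell
\le4\eta L^2T+\Big(\frac{17}8+20+\frac14\Big)L\sqrt{dT\ell^3}.
\]
These events fail with total probability at most $3\delta/4$.
\end{proof}

\subsection{Violations}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Drop the indices $t$ and $x$, and let $\psi':=\beta\psi$, so that $\phi=(1-\eta)\psi+\eta\psi'$.
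For every $\gamma:A\to A$ we have $\gamma\phi=(1-\eta)\gamma\psi+\eta(\gamma\circ\beta)\psi$.
Hence $\B(\mu,\phi,r_R)\le\B(\mu,\psi,r_R)$.
By \eqref{eq:beta}, $\B(\bar\mu,\psi,u^+)=\F(\bar\mu,\psi',u^+)$.
On $\mathcal E$ we therefore have
\begin{equation}\label{eq:B}
\B(\mu,\phi,r_R)\le\F(\bar\mu,\psi',u^+)+\zeta/2\le\F(\mu,\psi',u^-)+\F(\mu,\psi',w)+\zeta.
\end{equation}
We bound $\F(\mu,\psi',u^-)$ in two ways.
First, it is at most $\F(\mu,\psi',r_R)$.
Second, because $\psi\in\Phi_t(x)$,
\[
\F(\mu,\psi',u^-)\le\B(\bar\mu,\psi,u^-)+\frac\zeta2\le\F(\bar\mu,\psi,u^+)+\frac{3\zeta}2\le\F(\mu,\psi,r_R)+\F(\mu,\psi,w)+2\zeta.
\]
Average the two bounds with weights $\eta$ and $1-\eta$.
Since $(1-\eta)\psi\le\phi$, this gives
\[
\F(\mu,\psi',u^-)\le\F(\mu,\phi,r_R)+\F(\mu,\phi,w)+2\zeta.
\]
Substituting into \eqref{eq:B} proves the lemma.
\end{proof}

\begin{proof}[Proof of the violation bounds in Theorems~\ref{thm:full} and~\ref{thm:partial}]
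Set $(d',\chi):=(|X||\Omega|,1)$ under full feedback and $(d',\chi):=(d,\eta^{-1/2})$ under partial feedback.
By Jensen's inequality, $\F(\mu,\psi,w)\le\F(\mu,\psi,w^2)^{1/2}$ for every scheme $\psi$.
Moreover,
\[
\F(\mu_x,\beta_{t,x}\psi_{t,x},w^2_{t,x})\le\chi^2\,\F(\mu_x,\phi_{t,x},w^2_{t,x}).
\]
Under full feedback this holds because $w_t$ does not depend on the action.
Under partial feedback it holds because $\phi_{t,x}\ge\eta\,\beta_{t,x}\psi_{t,x}$.
Since $\sum_{t,x}q_t(x)=LT$, Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality give, on $\mathcal E$,
\begin{equation}\label{eq:V}
V_T\le\sqrt{LT}\bigg(3\Big(\sum_{t,x}q_t(x)\zeta_t(x)^2\Big)^{1/2}+(1+\chi)\Big(\sum_{t,z}q_t(z)w_t(z)^2\Big)^{1/2}\bigg).
\end{equation}

We have $\zeta_t(x)^2\le4|\Omega|\ell/\max\{1,n_t(x)\}$ and $w_t(z)^2\le4\ell/\max\{1,m_t(z)\}$.
By \eqref{eq:count}, the sum of $\zeta_t^2$ over all visits to states is at most $4|X||\Omega|\ell^2\le4d'\ell^2$.
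Likewise, the sum of $w_t^2$ over all visits to triplets is at most $4d'\ell^2$; under full feedback we apply \eqref{eq:count} once per pair $(x,\omega)$.
One episode contributes at most $4L$ to the first sum and at most $L$ to the second.
By \eqref{eq:mult}, with probability at least $1-2e^{-\ell}\ge1-\delta/4$,
\[
\sum_{t,x}q_t(x)\zeta_t(x)^2\le8d'\ell^2+8L\ell\le10d'\ell^2,\qquad
\sum_{t,z}q_t(z)w_t(z)^2\le8d'\ell^2+2L\ell\le9d'\ell^2.
\]
Then \eqref{eq:V} gives $V_T\le(3\sqrt{10}+3+3\chi)\,\ell\sqrt{Ld'T}\le16\chi\ell\sqrt{Ld'T}$.
Together with the events used for the regret, the total failure probability is at most $\delta$.
\end{proof}

\section{Lower Bound}\label{app:lower}

The three parts of Theorem~\ref{thm:lower} share one information-theoretic lemma.
Parts (ii) and (iii) also need a family of one-shot persuasion problems.

\subsection{Hidden Indices}

Let $\mathcal G$ be a set of $G$ \emph{cells}, and let $K\ge2$, $\sigma\in\{-1,1\}$, and $\epsilon\in(0,1/4]$.
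Consider MPPs indexed by $\theta\in[K]^{\mathcal G}$ that differ only in the laws of certain Bernoulli variables, called \emph{coins}.
For $g\in\mathcal G$ and $i\in[K]$, coin $(g,i)$ has mean $\frac12+\sigma\epsilon\one\{i=\theta_g\}$.

Draw $\theta$ uniformly and run a fixed algorithm.
Its \emph{transcript} consists of its internal randomness and the sequence of its observations.
Let $N_g$ be the number of observed tosses of coins of cell $g$, and let $N:=\sum_gN_g$.
Given functions $Y_g(i)\in[0,1]$ of the transcript alone, put
\[
Y:=\frac1G\sum_gY_g(\theta_g),\qquad\bar Y_g:=\frac1K\sum_iY_g(i),\qquad\bar Y:=\frac1G\sum_g\bar Y_g.
\]
Here $Y_g(i)$ will be the loss incurred in cell $g$ if its index is $i$.

\begin{lemma}\label{lem:needle}
Let $\mathcal S$ be an event of probability at least $9/10$ on which $\bar Y\ge1/4$.
Let $\bar N>0$ satisfy $\E[N\one_{\mathcal S}]\le\bar N$.
If $\epsilon\le2^{-11}\sqrt{GK/\bar N}$, then $\mathcal S\cap\{Y>1/10\}$ has positive probability.
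\end{lemma}

\begin{proof}
Let $n_0:=80\bar N/G$.
Fix a cell $g$ and the indices of all other cells.
Cut the transcript just before the first observed toss that would bring the count of cell $g$ above $n_0$, if there is one.
Let $\Prob_i$ be the law of the cut transcript when $\theta_g=i$, and let $\Prob_0$ be its law when all coins of $g$ are fair.
With $I_g:=\one\{N_g\le n_0\}$, each $Y_g(i)I_g$ is a $[0,1]$-valued function of the cut transcript.

Let $N_{g,i}$ count the tosses of coin $(g,i)$ in the cut transcript, so that $\sum_iN_{g,i}\le n_0$.
The divergence from a fair coin to one with mean $\frac12\pm\epsilon$ is $-\frac12\ln(1-4\epsilon^2)\le4\epsilon^2$.
By the chain rule, $\KL(\Prob_0\|\Prob_i)\le4\epsilon^2\E_0N_{g,i}$.
By Pinsker's and Jensen's inequalities, the total variation distance between $\Prob_0$ and $\Prob_i$, averaged over $i$, is at most
\[
\kappa:=\sqrt{2\epsilon^2n_0/K}\le2^{-11}\sqrt{160}\le1/160.
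\]
Changing measure twice,
\[
\frac1K\sum_i\E_i[Y_g(i)I_g]\ge\E_0[\bar Y_gI_g]-\kappa\ge\frac1K\sum_i\E_i[\bar Y_gI_g]-2\kappa.
\]
Averaging over the other indices, and using $\one\{N_g>n_0\}\le N_g/n_0$, we obtain
\[
\E Y_g(\theta_g)\ge\E[\bar Y_gI_g]-2\kappa\ge\E[\bar Y_g\one_{\mathcal S}]-\frac{\E[N_g\one_{\mathcal S}]}{n_0}-\frac1{80}.
\]
Averaging over $g$ gives $\E Y\ge\frac9{40}-\frac1{80}-\frac1{80}=\frac15$.
If $Y\le1/10$ held almost surely on $\mathcal S$, we would have $\E Y\le\frac1{10}\Prob(\mathcal S)+1-\Prob(\mathcal S)\le0.19$, a contradiction.
\end{proof}

\subsection{A Family of One-Shot Problems}

\begin{lemma}\label{lem:gadget}
Let $|\Omega|\ge3$ and $|A|\ge4$.
There exist:
\begin{itemize}[noitemsep]
\item a set $\Omega_0$ of $n\ge|\Omega|/14$ outcomes, and a prior $\nu$ with $\nu(\omega)=1/(2n)$ on $\Omega_0$;
\item a sign $\sigma$ and distinct actions $b_1,\dots,b_K$, called \emph{probes}, with $K\ge\max\{2,|A|/4\}$;
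\item for each $\omega\in\Omega_0$, a set $A_\omega$ of \emph{safe} actions containing no probe, and subsets $E_\omega(1),\dots,E_\omega(K)$ of $A_\omega$ such that each $a\in A_\omega$ lies in $E_\omega(i)$ for at least $K/2$ indices $i$,
\end{itemize}
with the following property.
For all $\epsilon\in(0,1/4]$ and $\theta\in[K]^{\Omega_0}$ there is $u^\theta:\Omega\times A\to[0,1]$ such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $u^\theta(\omega,b_i)=\frac12+\sigma\epsilon\one\{i=\theta_\omega\}$ for $\omega\in\Omega_0$, and no other entry depends on $\theta$;
\item some scheme that is persuasive for $\nu$ and $u^\theta$ recommends only actions in $A_\omega$ at each $\omega\in\Omega_0$;
\item every scheme $\psi$ satisfies
$\B(\nu,\psi,u^\theta)-\F(\nu,\psi,u^\theta)\ge\epsilon\sum_{\omega\in\Omega_0}\sum_{a\in E_\omega(\theta_\omega)}\nu(\omega)\psi(a|\omega)$.
\end{enumerate}
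\end{lemma}

\begin{proof}
The other half of the prior mass is placed on \emph{anchor} outcomes.
Pooling with anchors protects a recommendation against some deviations, but not against the ones used to prove (c).
Unspecified outcomes have probability zero.
The rewards of the probes on $\Omega_0$ are given by (a), and all rewards not specified below are zero.

\medskip\noindent\emph{Case 1: $|\Omega|<2|A|$.}
Let $j:=\lfloor|A|/4\rfloor\ge|A|/7$, $K:=2j$, $n:=\min\{|\Omega|-2,j\}\ge|\Omega|/14$, and $\sigma:=1$.
There are two anchors $o_0,o_1$, each of probability $1/4$.
Besides the probes, we use actions $a_{\omega,s}$ for $\omega\in\Omega_0$ and $s\in\{0,1\}$, which is possible as $K+2n\le|A|$.
Give $a_{\omega,s}$ the color $s$, and give $b_i$ the color $i\bmod2$.
At $o_s$, the actions of color $s$ have reward $1$.
At every outcome of $\Omega_0$, all the actions $a_{\omega,s}$ have reward $1/2$.
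Set $A_\omega:=\{a_{\omega,0},a_{\omega,1}\}$ and $E_\omega(i):=\{a_{\omega,\,i\bmod2}\}$.

For (b), at $\omega\in\Omega_0$ recommend the action of $A_\omega$ whose color differs from that of $b_{\theta_\omega}$.
At $o_s$ recommend $a_{\omega,s}$ for a uniformly random $\omega\in\Omega_0$.
Recommendation $a_{\omega,s}$ then receives mass $1/(4n)$ from $o_s$, possibly mass $1/(2n)$ from $\omega$, and nothing else.
Deviating to an action of color $s$ changes no reward on this mass.
Deviating to any other action loses $1/(4n)$ at $o_s$ and gains at most $\epsilon/(2n)$ at $\omega$.
So the scheme is persuasive.

For (c), consider the deviation that replaces $a_{\omega,\,\theta_\omega\bmod2}$ with $b_{\theta_\omega}$ for every $\omega\in\Omega_0$.
Each replacement loses nothing at any outcome and gains $\epsilon$ at $\omega$.

\medskip\noindent\emph{Case 2: $|\Omega|\ge2|A|$.}
Let $K=2^j$ be the largest power of two not exceeding $|A|/2$, let $n:=|\Omega|-2K\ge|\Omega|/2$, and let $\sigma:=-1$.
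Identify $[K]$ with the vector space $\mathbb F_2^j$.
There are $2K$ anchors $o_{y,s}$, for $y\in\mathbb F_2^j$ and $s\in\mathbb F_2$, each of probability $1/(4K)$.
Besides the probes, we use actions $a_1,\dots,a_K$.
At $o_{y,s}$, both $a_i$ and $b_i$ have reward $\one\{\langle y,i\rangle=s\}$.
On $\Omega_0$, every $a_i$ has reward $1/2-\epsilon$.
Set $A_\omega:=\{a_1,\dots,a_K\}$ and $E_\omega(i):=A_\omega\setminus\{a_i\}$.

For (b), let $\pi_i$ be the fraction of $\omega\in\Omega_0$ with $\theta_\omega=i$.
At $\omega\in\Omega_0$ recommend $a_{\theta_\omega}$.
At $o_{y,s}$ recommend each $a_i$ with $\langle y,i\rangle=s$ with probability $\pi_i$.
Assign the remaining probability to an action that is optimal for the receiver at that anchor.
This remainder cannot make any deviation more attractive, so we may ignore it.
Given recommendation $a_i$, deviating to $b_i$ changes nothing, and deviating to an action whose reward is identically zero cannot help.
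Now consider deviating to $a_k$ or $b_k$ with $k\ne i$.
We have $\langle y,k\rangle\ne\langle y,i\rangle$ for exactly $K/2$ vectors $y$, so the loss on the anchors is $\pi_i\cdot\frac K2\cdot\frac1{4K}=\pi_i/8$.
The gain on $\Omega_0$ is at most $\epsilon\pi_i/2\le\pi_i/8$.
So the scheme is persuasive.

For (c), consider the deviation that replaces every $a_i$ with $b_i$.
It changes nothing at the anchors, and at $\omega\in\Omega_0$ it gains $\epsilon\one\{i\ne\theta_\omega\}$.
\end{proof}

\subsection{The Hard Processes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
\[
h:=\Big\lfloor\frac{L-1}2\Big\rfloor\ge\frac L4,\qquad p:=L-1-h\ge\frac L3,\qquad m:=\Big\lfloor\frac{|X|-3L}h\Big\rfloor\ge1.
\]
Then $hm\ge(|X|-3L)/2\ge|X|/8$.
Each of the layers $1,\dots,L-1$ contains a \emph{waiting}, a \emph{good}, and a \emph{bad} state.
Each of the layers $1,\dots,h$ also contains $m$ \emph{test} states.
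This uses at most $3L+hm\le|X|$ states, and the remaining ones are placed in layer $1$ and never reached.

Every state of layer $L-1$ leads to $x_L$.
In earlier layers, good states lead to the next good state, and all transitions not specified below lead to the next bad state.
The sender's reward is $1$ at the good states of the $p$ layers $h+1,\dots,L-1$, and $0$ elsewhere.

Fix an algorithm attaining $(R,V)$, and let $\mathcal S:=\{R_T\le R,\ V_T\le V\}$, so that $\Prob(\mathcal S)\ge9/10$.
In each part we specify $G$, $K$, and $\bar N$, and we take
\begin{equation}\label{eq:eps}
\epsilon:=\min\Big\{\frac14,\ 2^{-11}\sqrt{GK/\bar N}\Big\}.
\end{equation}

\medskip\noindent\emph{Part (i).}
All priors are uniform and all receivers' rewards are zero, so every policy is persuasive.
Regard $x_0$ as the waiting state of layer $0$.
From the waiting state of layer $k<h$, the process moves with probability $1/(h-k)$ to a uniformly random test state of layer $k+1$, and otherwise to the next waiting state.
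Each episode thus visits exactly one test state, uniformly distributed among all $hm$.

The cells are the $G=hm|\Omega|$ pairs $g=(x,\omega)$ with $x$ a test state, and we identify $A$ with $[K]$.
Playing $i$ in cell $g$ leads to the next good state with probability $\frac12+\epsilon\one\{i=\theta_g\}$, and otherwise to the next bad state.
These transitions are the coins.
Rewards do not depend on $\theta$, so under either feedback we may take $\bar N:=N=T$.

Let $Y_g(i):=\frac1T\sum_t(1-\phi_{t,x}(i|\omega))$.
Then $\bar Y=1-1/K\ge1/4$ and $R_T=\epsilon pTY$.
Lemma~\ref{lem:needle} gives $R\ge\epsilon pT/10\ge\epsilon LT/30$.
Since $GK\ge d/8$, part (i) follows from \eqref{eq:eps}.

\medskip\noindent\emph{The instances for parts (ii) and (iii).}
Take the objects of Lemma~\ref{lem:gadget} and use the prior $\nu$ at every state.
The cells are the $G=hmn$ pairs $g=(x,\omega)$ with $x$ a test state and $\omega\in\Omega_0$.
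Thus $G\ge|X||\Omega|/112$ and $GK\ge d/448$.
At test state $x$ the mean receivers' rewards are $u^{\theta_x}$, where $\theta_x:=(\theta_{(x,\omega)})_{\omega\in\Omega_0}$.
The receiver's reward for probe $b_i$ in cell $g$ is the coin $(g,i)$.
All other rewards are deterministic, and receivers' rewards vanish outside the test states.

From $x_0$ the process moves to a uniformly random test state of layer $1$.
We say that the episode \emph{falls} at a test state if the outcome $\omega$ is in $\Omega_0$ and the action is not in $A_\omega$.
A fall leads to the next bad state.
Without a fall, the process moves to a uniformly random test state of the next layer or, from layer $h$, to the next good state.

By Lemma~\ref{lem:gadget}(b), some persuasive policy never falls, so $\OPT=p$ for every $\theta$.
If $f_t$ is the probability of a fall under $\phi_t$, then
\begin{equation}\label{eq:falls}
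R_T=p\sum_tf_t.
\end{equation}
Priors and transitions do not depend on $\theta$, so $q_t$ is a function of the transcript.
For $g=(x,\omega)$, let
\[
Y_g(i):=\frac{2mn}T\sum_t\sum_{a\in E_\omega(i)}q_t(x,\omega,a).
\]
This lies in $[0,1]$, because an episode visits a given cell with probability at most $1/(2mn)$.
By Lemma~\ref{lem:gadget}(c),
\[
V_T\ge\frac{\epsilon T}{2mn}\sum_gY_g(\theta_g)=\frac{\epsilon hT}2\,Y.
\]

We next check that $\bar Y\ge1/4$ on $\mathcal S$.
In layer $k\in[h]$, the probability under $\phi_t$ of visiting a cell and playing a safe action is
\[
\tfrac12\Prob(\text{no fall before layer }k)-\Prob(\text{fall in layer }k)\ge\tfrac12-f_t.
\]
Each safe action lies in $E_\omega(i)$ for at least half of the indices $i$.
Hence, by \eqref{eq:falls},
\[
\bar Y\ge\frac2{hT}\cdot\frac12\cdot h\sum_t\Big(\frac12-f_t\Big)=\frac12-\frac{R_T}{pT}.
\]
On $\mathcal S$ this is at least $1/4$, since $R\le LT/12\le pT/4$.
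So, for any $\bar N>0$ with $\E[N\one_{\mathcal S}]\le\bar N$, Lemma~\ref{lem:needle} gives
\begin{equation}\label{eq:Vlow}
V\ge\frac{\epsilon hT}{20}=\frac{hT}{20}\min\Big\{\frac14,\ 2^{-11}\sqrt{GK/\bar N}\Big\}.
\end{equation}
It remains to choose a value of $\bar N$ that is valid for every $\epsilon$.

\medskip\noindent\emph{Part (ii).}
Under full feedback an episode reveals at most $Kh$ tosses, so we take $\bar N:=KhT$.
Then \eqref{eq:Vlow} reads $V\ge\frac1{20}\min\{hT/4,\,2^{-11}\sqrt{GhT}\}$, which proves (ii).

\medskip\noindent\emph{Part (iii).}
Under partial feedback a toss is observed only when a probe is played in a cell.
This is a fall, and an episode contains at most one fall.
Let $I_t:=\one\{\sum_{\tau\le t}f_\tau\le R/p\}$.
It is determined once $\phi_t$ is chosen, and by \eqref{eq:falls} it equals $1$ on $\mathcal S$.
Therefore
\[
\E[N\one_{\mathcal S}]\le\E\sum_tI_t\,\one\{\text{episode }t\text{ falls}\}=\E\sum_tI_tf_t\le\frac Rp.
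\]
Take $\bar N:=R/p$, which is positive by (i).
Then $GK/\bar N\ge Ld/(1344R)$, and \eqref{eq:Vlow} with $h\ge L/4$ proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:partial} with $\delta=1/10$ and $\eta=R/(8L^2T)$.
It gives $R_T\le R/2+R/2$ and $V_T\le16\sqrt8\,\ell\,T\sqrt{L^3d/R}\le46\,\ell\,T\sqrt{L^3d/R}$.
Conversely, the assumed range of $R$ forces $T\ge d$ and hence $R\ge Ld$.
The minimum in Theorem~\ref{thm:lower}(iii) then equals its second term.
\end{proof}

\end{document}
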